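\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=black, urlcolor=black]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\begin{document}

\title[Explicit points on spheres]{Explicit points on spheres with a dimension-free discrepancy exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge 3$, we give a closed formula for sets of $N$ points on the sphere $\Sp^d$ whose spherical cap discrepancy is $O(N^{-3/10}(\log N)^5)$. The exponent does not depend on the dimension, and for every $d\ge4$ it improves on the exponent $1/d$ of the standard explicit constructions. The points are radial projections of a cubic grid translated by two unions of Korobov lattices. We do not reach the optimal exponent $\frac12+\frac1{2d}$.
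\end{abstract}

\maketitle

\section{Introduction and main results}

The explicit construction of well distributed points on the sphere $\Sp^d$ is a classical problem of discrepancy theory and numerical integration, see \cite{BG15,Mat99}. The usual measure of quality is the spherical cap discrepancy. Beck \cite{Be84a,Be84b} proved that its least value over all sets of $N$ points lies between constant multiples of
\begin{equation}\label{Beck}
N^{-\frac12-\frac1{2d}} \qquad\text{and}\qquad N^{-\frac12-\frac1{2d}}\sqrt{\log N}.
\end{equation}
His upper bound is probabilistic. Independent uniform points already achieve the order $N^{-1/2}$, with an exponent that does not depend on $d$.

Much less is known for points given by a formula. On $\Sp^2$, Lubotzky, Phillips and Sarnak \cite{LPS86} obtained $O(N^{-1/3}(\log N)^{2/3})$, and Aistleitner, Brauchart and Dick \cite{ABD12} obtained $O(N^{-1/2})$, see also \cite{Et21,Fe22}. Recently, Beltr\'an, Marzo and Ortega-Cerd\`a \cite{BMO26} found explicit points on $\Sp^2$ of optimal order for the $L^2$ version of the discrepancy. In higher dimensions, one can take a point in each cell of an equal area partition with cells of small diameter \cite{Le09}. This gives $O(N^{-1/d})$, and we know of no better published power law for an explicit construction with $d\ge3$. Thus accuracy $\varepsilon$ costs $\varepsilon^{-d}$ explicit points, against $\varepsilon^{-2}$ random ones.

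This raises the question whether explicit points can attain any positive exponent that is independent of the dimension. In this paper, we answer it in the affirmative, with the exponent $3/10$.

\subsection{Cap discrepancy and the point sets}

Throughout, $d\ge3$ and $s=d+1$. Let $\Sp^d\subset\R^s$ be the unit sphere and let $\sigma$ be its uniform probability measure. For $a\in\Sp^d$ and $-1\le h\le1$, consider the cap $C(a,h)=\{x\in\Sp^d: a\cdot x\ge h\}$. The cap discrepancy of a finite multiset $X\subset\Sp^d$ is
\begin{equation}
D(X)=\sup_{a,h}\bigg|\frac{\#(X\cap C(a,h))}{\#X}-\sigma(C(a,h))\bigg|.
\end{equation}
Points are always counted with multiplicity. For $x\in\R^s$, we write $\{x\}\in[0,1)^s$ for the vector of fractional parts. The notation $F\ll G$ means $|F|\le CG$ with a constant $C$ depending only on $d$, and $F\asymp G$ means $F\ll G\ll F$.

\begin{defi}[\textbf{The point sets}]\label{Def_points}
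For an integer $L\ge2$, put
\[
M=\lceil L^{4/s}\rceil,\qquad g=L^7,\qquad \mathbf g=(1,g,g^2,\dots,g^d)\in\Z^s.
\]
\begin{itemize}
\item For $R\in\{L,L^2\}$, let $Y_R$ be the multiset of the points $\{j\mathbf g/p\}$, where $p$ runs over the primes in $(R,2R]$ and $0\le j<p$.
\smallskip
\item Let $\Lambda_L\subset\R^s$ be the multiset of the points
\[
\frac{u+\eta+\eta'}{M},\qquad u\in\Z^s,\quad \eta\in Y_L,\quad \eta'\in Y_{L^2}.
\]
\item Let $X_L\subset\Sp^d$ be the multiset of the points $y/|y|$ with $y\in\Lambda_L$ and $0<|y|\le1$.
\end{itemize}
\end{defi}

\begin{ex}
On $\Sp^3$ we have $M=L$. The set $X_L$ consists of the directions of those nonzero vectors
\[
u+\Big\{\frac jp\,(1,L^7,L^{14},L^{21})\Big\}+\Big\{\frac{j'}{p'}\,(1,L^7,L^{14},L^{21})\Big\}
\]
which have length at most $L$. Here $u\in\Z^4$, the numbers $p\in(L,2L]$ and $p'\in(L^2,2L^2]$ are prime, and $j,j'$ are residues modulo $p,p'$.
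\end{ex}

\subsection{Main results}

\begin{thm}[\textbf{Dimension-free exponent for the cap discrepancy}]\label{Thm_main}
Let $d\ge3$. For all sufficiently large $L$, the multiset $X_L$ has $N\asymp L^{10}(\log L)^{-2}$ points, and
\begin{equation}
D(X_L)\ll N^{-3/10}(\log N)^5.
\end{equation}
\end{thm}

Taking unions of these sets, we can prescribe the number of points.

\begin{cor}\label{Cor_allN}
Let $d\ge3$. For every $N\ge2$, there is an $N$-point multiset $X\subset\Sp^d$ with $D(X)\ll N^{-3/10}(\log N)^5$ which consists of copies of the sets $X_{2^j}$ and $O(1)$ further points.
\end{cor}

In particular, discrepancy $\varepsilon\le 1/2$ is attained with $O(\varepsilon^{-10/3}(\log(1/\varepsilon))^{17})$ explicit points in every fixed dimension. By \eqref{Beck}, any construction needs $\gg\varepsilon^{-2d/(d+1)}$ points.

\begin{rem}
Theorem~\ref{Thm_main} improves on $N^{-1/d}$ for all $d\ge4$. It falls short of both Beck's exponent and the exponent $1/2$ of random points, and we leave open whether a formula can attain these in high dimensions. Only the exponents are independent of $d$. The implied constants are not.
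\end{rem}

\begin{rem}
Beck's random construction can be derandomised by a search which monitors a number of caps polynomial in $N$. This yields an algorithm, but no description of an individual point. Definition~\ref{Def_points} involves no search. Each vector of $\Lambda_L$ in the unit ball is obtained from its label $(u,p,j,p',j')$ by $O(d)$ arithmetic operations on integers with $O(\log N)$ digits. If distinct points are wanted, one can move each point by at most $1/N$, which increases the discrepancy by $O(1/N)$.
\end{rem}

\begin{rem}
Two other lines of work come close to Theorem~\ref{Thm_main}. Kothari and Meka \cite{KM15} constructed pseudorandom generators for spherical caps with seed length $O(\log d+\log(1/\varepsilon)\log\log(1/\varepsilon))$, see also \cite{GKM18}. Their dependence on $d$ is far better than ours, but the resulting bound on the number of points is superpolynomial in $1/\varepsilon$. Magyar \cite{Ma07} proved strong estimates for the integer points on a sphere and for caps whose centres satisfy a Diophantine condition. For all caps together, such point sets are limited by the rational directions.
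\end{rem}

\begin{rem}
Our proof combines several known ideas. The sets $Y_R$ are unions of Korobov lattices \cite{Ko63}, and the divisor argument which bounds their Fourier coefficients is of the kind used by Kaufman \cite{Ka81}. The use of a sum of two small-bias sets against quadratic tests is due to Bogdanov and Viola over finite fields \cite{BV10,Vi09}. Bounds for theta sums in terms of a symplectic lattice appear in the work of G\"otze \cite{Go04}, and the elementary inequalities for Gaussian lattice sums go back to Banaszczyk \cite{Ba93}. Discarding the points outside a region is a form of deterministic acceptance--rejection, cf.\ \cite{ZD14}. We prove everything that we need, apart from the Poisson summation formula and Chebyshev's bounds for primes.
\end{rem}

\subsection*{Plan of the paper}
Section~\ref{Section_prelim} transfers the problem from the sphere to $\R^s$, outlines the proof, and collects estimates for lattice sums. In Section~\ref{Section_Gaussian}, we bound the error made by $\Lambda_L$ in integrating a complex Gaussian. In Section~\ref{Section_proof}, we decompose indicator functions of cones into such Gaussians and deduce the main results.

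\section{Preliminaries and outline of the proof}\label{Section_prelim}

We write $e(t)=e^{2\pi it}$ and $\jb t=(1+t^2)^{1/2}$. From now on, $L$ is sufficiently large in terms of $d$, and
\begin{equation}\label{parameters}
T=L^3,\qquad \delta_1=\frac{\log L}{L},\qquad \delta_2=\frac{\log L}{L^2},\qquad \delta=\delta_1\delta_2.
\end{equation}
Note that $L^4\le M^s\le 2^sL^4$.

\subsection{Radial projection}

Let $\mu_1$ and $\mu_2$ be the normalised counting measures of $Y_L$ and $Y_{L^2}$, viewed on the torus $\R^s/\Z^s$. For a bounded, rapidly decaying function $f$ on $\R^s$, put
\begin{equation}\label{def of nu}
Z_f(\eta)=\frac1{M^s}\sum_{u\in\Z^s}f\Big(\frac{u+\eta}{M}\Big),\qquad
\nu(f)=\iint Z_f(\eta+\eta')\,d\mu_1(\eta)\,d\mu_2(\eta').
\end{equation}
Thus $\nu$ is the counting measure of $\Lambda_L$, divided by $M^s\,\#Y_L\,\#Y_{L^2}$. We shall compare it with Lebesgue measure, denoted by $|\cdot|$.

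Given $a\in\Sp^d$, we decompose $y\in\R^s$ as
\[
y=y_\perp+y_a\,a,\qquad y_a=a\cdot y.
\]
Let $\mathbb B=\{y:0<|y|\le1\}$. For $0\le h<1$, the points of $\mathbb B$ which project into $C(a,h)$ form the cone
\begin{equation}\label{def of cone}
K(a,\kappa)=\{y\in\mathbb B: y_a\ge\kappa|y_\perp|\},\qquad \kappa=\frac{h}{\sqrt{1-h^2}},
\end{equation}
and $|K(a,\kappa)|=\sigma(C(a,h))\,|\mathbb B|$. Theorem~\ref{Thm_main} will follow from the next statement.

\begin{prop}\label{Prop_cones}
If $E=\mathbb B$, or $E=K(a,\kappa)$ with $a\in\Sp^d$ and $\kappa\ge0$, then
\[
\big|\nu(E)-|E|\big|\ll L^{-3}(\log L)^5.
\]
\end{prop}

\subsection{Fourier coefficients of the shifts}

For a measure $\mu$ on the torus and $k\in\Z^s$, let $\wh\mu(k)=\int e(k\cdot\eta)\,d\mu(\eta)$.

\begin{lem}\label{lem:bias}
We have $\#Y_R\asymp R^2/\log R$. Moreover, for $i=1,2$ and $k\in\Z^s\setminus\{0\}$,
\begin{equation}\label{bias}
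0\le\wh\mu_i(k)\ll\delta_i\,\big(1+L^{-6}|k|\big)^2.
\end{equation}
\end{lem}

\begin{proof}
The number $\#Y_R$ is the sum of the primes in $(R,2R]$, so the first claim follows from Chebyshev's bounds. Let $R=L^i$. Summing over $j$, we obtain
\[
\wh\mu_i(k)=\frac1{\#Y_R}\sum_{\substack{R<p\le2R\\ p\,\mid\,k\cdot\mathbf g}}p\ \ge 0 .
\]
Suppose that all entries of $k$ are less than $g$ in absolute value. Then $|k\cdot\mathbf g|<g^s=L^{7s}$. Also $k\cdot\mathbf g\ne0$, because the first nonzero entry of $k$ is not divisible by $g$. Hence at most $7s$ primes $p>L$ divide $k\cdot\mathbf g$, and $\wh\mu_i(k)\ll(\log R)/R\ll\delta_i$. For the remaining $k$, we have $L^{-6}|k|\ge L$, so \eqref{bias} follows from $\wh\mu_i(k)\le1$.
\end{proof}

\subsection{Gaussian test functions}\label{Subsec_outline}

We call $f$ an \emph{admissible Gaussian} if
\begin{equation}\label{def of f}
f(y)=\exp\Big(-\pi(1-i\lambda)\frac{|y_\perp|^2}{v^2}-\pi(1-i\lambda')\frac{y_a^2}{w^2}\Big)\,e\Big(\frac{\beta y_a}{w}\Big),
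\end{equation}
where $a\in\Sp^d$ and the real parameters satisfy
\begin{equation}\label{ranges}
T^{-1}\le v,w\le1,\qquad |\lambda|,|\lambda'|\le4T,\qquad |\beta|\le T.
\end{equation}
To such a function we attach the quantities
\begin{equation}\label{def of rho}
\begin{gathered}
W=v^dw,\qquad \rho=\frac{v}{\jb\lambda^{1/2}},\qquad \rho'=\frac{w}{\jb{\lambda'}^{1/2}},\\
r=\frac{vM}{\jb\lambda},\qquad r'=\frac{wM}{\jb{\lambda'}},\qquad B=(1+r)^d(1+r').
\end{gathered}
\end{equation}
Its Fourier transform $\wh f(\xi)=\int f(y)e(-\xi\cdot y)\,dy$ satisfies
\begin{equation}\label{f hat}
|\wh f(\xi)|=\rho^d\rho'\exp\Big(-\pi\frac{v^2|\xi_\perp|^2}{\jb\lambda^2}-\pi\frac{(w\xi_a-\beta)^2}{\jb{\lambda'}^2}\Big).
\end{equation}

The heart of the proof is a bound for $\nu(f)-\int f$. It depends on a lattice sum $A\ge1$, defined in \eqref{def of Theta} below, which measures how strongly the quadratic phase of $f$ resonates with the grid $M^{-1}\Z^s$. There are three cases.
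\begin{itemize}
\item Case 1: $\jb\lambda<v^2M^2$. The phase is not strongly curved. We expand $Z_f$ in a Fourier series and gain the factor $\delta_1\delta_2$ from the two sets of shifts.
\smallskip
\item Case 2: $\jb\lambda\ge v^2M^2$ and $A\ge L^2B$. The function $|Z_f|$ is concentrated on a small part of the torus, and few shifts fall there.
\smallskip
\item Case 3: $\jb\lambda\ge v^2M^2$ and $A<L^2B$. The function $|Z_f|$ is small everywhere, and the Cauchy--Schwarz inequality gives further cancellation among the shifts.
\end{itemize}
These cases are treated in Lemmas~\ref{lem:case1}, \ref{lem:case2} and \ref{lem:case3}. Each gives the error $\delta=L^{-3}(\log L)^2$, up to a factor which is harmless on average over the parameters (Lemma~\ref{lem:average}). A cone is cut out by one linear and two quadratic inequalities, so its indicator function decomposes into admissible Gaussians at a cost of three logarithms, whatever the dimension.

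\subsection{Gaussian lattice sums}

We shall use the following counting estimate several times.

\begin{lem}\label{lem:count}
Let $c>0$ be fixed. Uniformly in $a\in\Sp^d$, $x\in\R^s$ and $r_1,r_2>0$,
\[
\sum_{k\in\Z^s}\exp\Big(-c\,\frac{|(k-x)_\perp|^2}{r_1^2}-c\,\frac{(k-x)_a^2}{r_2^2}\Big)\ll(1+r_1)^d(1+r_2).
\]
\end{lem}

\begin{proof}
The sum increases when $r_i$ is replaced by $1+r_i$. After this change, the square root of the quadratic form in the exponent varies by $O(1)$ on each unit cube. The sum is therefore bounded by a constant times the corresponding integral with $c/2$ in place of $c$.
\end{proof}

Fix an admissible Gaussian. On the phase space $\R^s\times\R^s$, define the symplectic form $[(x,\xi),(x',\xi')]=x\cdot\xi'-\xi\cdot x'$ and the Euclidean norm
\begin{equation}\label{def of norm}
\|(x,\xi)\|^2=\frac{|x_\perp|^2}{v^2}+\frac{x_a^2}{w^2}+\Big|v\xi_\perp-\frac{\lambda x_\perp}{v}\Big|^2+\Big(w\xi_a-\frac{\lambda'x_a}{w}\Big)^2.
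\end{equation}
This is the standard norm composed with a linear map that preserves $[\cdot,\cdot]$. By \eqref{ranges} and \eqref{def of rho},
\begin{equation}\label{norm facts}
|\xi|\ll L^6\|(x,\xi)\|,\qquad \Big\|\Big(\frac xM,0\Big)\Big\|^2=\frac{|x_\perp|^2}{r^2}+\frac{x_a^2}{r'^2}.
\end{equation}
The lattice
\[
\Gamma=\{(h/M,Mk):h,k\in\Z^s\}
\]
has covolume one and is its own dual with respect to $[\cdot,\cdot]$. For $c>0$ and $P\in\R^{2s}$, set
\begin{equation}\label{def of Theta}
\Theta_c(P)=\sum_{\gamma\in\Gamma}e^{-\pi c\|P+\gamma\|^2},\qquad A=\Theta_1(0).
\end{equation}
The Poisson summation formula then reads
\begin{equation}\label{Poisson}
\Theta_c(P)=c^{-s}\sum_{\gamma\in\Gamma}e^{-\pi\|\gamma\|^2/c}\,e([P,\gamma]).
\end{equation}

\begin{lem}\label{lem:theta}
We have $WA\ll M^s$. Moreover, for all $P\in\R^{2s}$,
\begin{equation}\label{square root}
\Theta_2(P)^{1/2}\le A^{-1/2}\,\Theta_{1/2}(P).
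\end{equation}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:count} first to the sum over $k$ and then to the sum over $h$. This gives
\[
A\ll\Big(1+\frac1{vM}\Big)^d\Big(1+\frac1{wM}\Big)(1+vM)^d(1+wM).
\]
Since $\frac vM(1+\frac1{vM})(1+vM)=(v+\frac1M)^2\le4$, and likewise for $w$, the first claim follows.

Both sides of \eqref{square root} are $\Gamma$-periodic, so we may assume that $P$ has the least norm in $P+\Gamma$. By \eqref{Poisson}, $\Theta_1(P)\le\Theta_1(0)=A$. Hence
\[
\Theta_2(P)\le e^{-\pi\|P\|^2}\Theta_1(P)\le e^{-\pi\|P\|^2}A.
\]
On the other hand, pairing $\gamma$ with $-\gamma$ and using $\cosh\ge1$, we get
\[
\Theta_{1/2}(P)\ge e^{-\pi\|P\|^2/2}\,\Theta_{1/2}(0)\ge e^{-\pi\|P\|^2/2}A.
\]
Together these give \eqref{square root}.
\end{proof}

Let $\mu_+$ be the law of $\eta+\eta'$, where $\eta$ and $\eta'$ are independent with laws $\mu_1$ and $\mu_2$. Let $\mu_-$ be the law of $\eta_1-\eta_2$, where $\eta_1$ and $\eta_2$ are independent with law $\mu_1$. Then $\wh\mu_+=\wh\mu_1\wh\mu_2$ and $\wh\mu_-=\wh\mu_1^{\,2}$.

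\begin{lem}\label{lem:thetaavg}
For all $P\in\R^{2s}$, we have
\begin{align}
\int\Theta_{1/2}\big(P+(\eta/M,0)\big)\,d\mu_+(\eta)&\ll B+\delta A,\label{avg plus}\\
\int\Theta_{1/4}\big((\zeta/M,0)\big)\,d\mu_-(\zeta)&\ll B+\delta_1^2A.\label{avg minus}
\end{align}
\end{lem}

\begin{proof}
For $\gamma=(h/M,Mk)$, we have $[(\eta/M,0),\gamma]=k\cdot\eta$. By \eqref{Poisson}, the left-hand sides are therefore
\[
\ll\sum_{\gamma=(h/M,Mk)\in\Gamma}e^{-2\pi\|\gamma\|^2}\,\wh\mu_\pm(k).
\]
The terms with $k=0$ contribute $O(B)$, by \eqref{norm facts} and Lemma~\ref{lem:count}. For $k\ne0$, \eqref{bias} and \eqref{norm facts} give $\wh\mu_+(k)\ll\delta(1+\|\gamma\|)^4$ and $\wh\mu_-(k)\ll\delta_1^2(1+\|\gamma\|)^4$. It remains to note that $(1+t)^4e^{-2\pi t^2}\ll e^{-\pi t^2}$ for $t\ge0$.
\end{proof}

\section{Analysis of the Gaussian sums}\label{Section_Gaussian}

In this section, $f$ is an admissible Gaussian and $Z=Z_f$. Our goal is the following estimate.

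\begin{prop}\label{Prop_Gaussian}
We have $|\nu(f)-\int f|\ll\delta\,\Omega(\lambda,\lambda')$, where
\begin{equation}\label{def of Omega}
\Omega(\lambda,\lambda')=
\begin{cases}
1+M^{-1}\jb{\lambda'}^{1/2} &\text{if }\jb\lambda<v^2M^2,\smallskip\\
1+v^{d/2}w\,M^{1/2}\jb{\lambda'}^{-1/2} &\text{if }\jb\lambda\ge v^2M^2.
\end{cases}
\end{equation}
\end{prop}

\subsection{Gaussian sums: Case 1}

\begin{lem}\label{lem:case1}
If $\jb\lambda<v^2M^2$, then $|\nu(f)-\int f|\ll\delta\,(1+M^{-1}\jb{\lambda'}^{1/2})$.
\end{lem}

\begin{proof}
By Poisson summation, $Z(\eta)=\sum_k\wh f(Mk)e(k\cdot\eta)$. Hence
\[
\nu(f)-\int f=\sum_{k\ne0}\wh f(Mk)\,\wh\mu_+(k).
\]
Write the exponential factor in \eqref{f hat} at $\xi=Mk$ as $e^{-\pi Q(k)}$. By \eqref{ranges}, we have $|k|\ll L^6(1+Q(k)^{1/2})$, so \eqref{bias} gives $\wh\mu_+(k)e^{-\pi Q(k)}\ll\delta e^{-Q(k)}$ for $k\neq 0$. By Lemma~\ref{lem:count},
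\begin{align*}
\Big|\nu(f)-\int f\Big|&\ll\delta\,\rho^d\rho'\Big(1+\frac{\jb\lambda}{vM}\Big)^d\Big(1+\frac{\jb{\lambda'}}{wM}\Big)\\
&=\delta\Big(\rho+\frac{\jb\lambda^{1/2}}{M}\Big)^d\Big(\rho'+\frac{\jb{\lambda'}^{1/2}}{M}\Big).
\end{align*}
The lemma follows, since $\rho,\rho'\le1$ and $\jb\lambda^{1/2}<M$.
\end{proof}

\subsection{Gaussian sums: Case 2 and Case 3}

Both cases start from an exact formula for a product of two values of $Z$. Put $b=\beta a/w$.

\begin{lem}\label{lem:product}
For all $\eta,\zeta\in\R^s$, we have
\begin{equation}\label{product}
Z(\eta+\zeta)\overline{Z(\eta)}=\frac{W}{2^{s/2}M^s}\sum_{h,k\in\Z^s}
e^{-\frac\pi2\|(\frac{h+\zeta}M,\,Mk)\|^2}\,
e\Big(k\cdot\eta+\Big(\frac k2+\frac bM\Big)\cdot(h+\zeta)\Big).
\end{equation}
\end{lem}

\begin{proof}
Choose orthonormal coordinates with $a$ as the last basis vector. A product of $s$ one-dimensional Gaussian integrals gives
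\begin{equation}\label{ambiguity}
\int f\Big(y+\frac x2\Big)\overline{f\Big(y-\frac x2\Big)}\,e(-\xi\cdot y)\,dy=2^{-s/2}\,W\,e(b\cdot x)\,e^{-\frac\pi2\|(x,\xi)\|^2}.
\end{equation}
The left-hand side of \eqref{product} is a smooth periodic function of $\eta$. By unfolding the sum which defines $\overline{Z(\eta)}$, we see that its coefficient of $e(k\cdot\eta)$ is
\[
\frac1{M^s}\sum_{h\in\Z^s}\int f\Big(y+\frac{h+\zeta}M\Big)\overline{f(y)}\,e(-Mk\cdot y)\,dy.
\]
Replace $y$ by $y-(h+\zeta)/(2M)$ and apply \eqref{ambiguity}.
\end{proof}

The next bound is useful when $A$ is large.

\begin{lem}\label{lem:case2}
We have
\[
|\nu(f)|\ll\Big(\frac{W}{M^sA}\Big)^{1/2}B+\delta.
\]
\end{lem}

\begin{proof}
Take $\zeta=0$ in \eqref{product} and write $P_\eta=(\eta/M,-b)$. Then
\[
|Z(\eta)|^2=\frac{W}{2^{s/2}M^s}\sum_{\gamma=(h/M,Mk)\in\Gamma}(-1)^{h\cdot k}\,e^{-\pi\|\gamma\|^2/2}\,e([P_\eta,\gamma]).
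\]
The sign $(-1)^{h\cdot k}$ is a function on the group $\Gamma/2\Gamma$ of order $4^s$. It is therefore a linear combination, with bounded coefficients, of the characters $\gamma\mapsto e([\theta,\gamma])$, where $\theta\in\frac12\Gamma/\Gamma$. By \eqref{Poisson} with $c=2$, it follows that
\[
|Z(\eta)|^2\ll\frac W{M^s}\sum_{\theta\in\frac12\Gamma/\Gamma}\Theta_2(P_\eta+\theta).
\]
We take square roots and use \eqref{square root} to obtain
\[
|Z(\eta)|\ll\Big(\frac W{M^sA}\Big)^{1/2}\sum_{\theta\in\frac12\Gamma/\Gamma}\Theta_{1/2}(P_\eta+\theta).
\]
Since $\nu(f)=\int Z\,d\mu_+$, the estimate \eqref{avg plus} yields
\[
|\nu(f)|\ll\Big(\frac W{M^sA}\Big)^{1/2}(B+\delta A).
\]
Finally, $WA\ll M^s$ by Lemma~\ref{lem:theta}.
\end{proof}

When $A$ is small, we use the two sets of shifts separately.

\begin{lem}\label{lem:case3}
We have
\[
|\nu(f)|^2\ll(\rho^d\rho')^2+\frac W{M^s}\big(\delta_1^2B+\delta_2B+\delta_1^2\delta_2A\big).
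\]
\end{lem}

\begin{proof}
By \eqref{def of nu} and the Cauchy--Schwarz inequality in the variable $\eta'$,
\[
|\nu(f)|^2\le\iiint Z(\eta'+\eta_1)\overline{Z(\eta'+\eta_2)}\,d\mu_2(\eta')\,d\mu_1(\eta_1)\,d\mu_1(\eta_2).
\]
Apply \eqref{product} with $\eta=\eta'+\eta_2$ and $\zeta=\eta_1-\eta_2$. Integrating first in $\eta'$ and then taking absolute values, we get
\begin{equation}\label{after CS}
|\nu(f)|^2\ll\frac W{M^s}\int\sum_{h,k\in\Z^s}e^{-\frac\pi2\|(\frac{h+\zeta}M,\,Mk)\|^2}\,\wh\mu_2(k)\,d\mu_-(\zeta).
\end{equation}

We first consider the terms with $k\ne0$. By \eqref{bias} and \eqref{norm facts}, their sum is $O\big(\delta_2\,\Theta_{1/4}((\zeta/M,0))\big)$. By \eqref{avg minus}, they contribute $O(\delta_2B+\delta_1^2\delta_2A)$ to the integral in \eqref{after CS}.

For the terms with $k=0$, we use \eqref{norm facts} and Poisson summation in $h$. With $Q(l)=r^2|l_\perp|^2+r'^2l_a^2$, their contribution to the integral equals
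\[
2^{s/2}\,r^dr'\sum_{l\in\Z^s}e^{-2\pi Q(l)}\,\wh\mu_-(l).
\]
Since $r,r'\gg L^{-6}$, we have $|l|\ll L^6Q(l)^{1/2}$. By \eqref{bias} and Lemma~\ref{lem:count}, the last display is
\[
\ll r^dr'+\delta_1^2\,r^dr'\Big(1+\frac1r\Big)^d\Big(1+\frac1{r'}\Big)=r^dr'+\delta_1^2B.
\]
The proof is completed by the identity $WM^{-s}r^dr'=(\rho^d\rho')^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Gaussian}]
By Lemma~\ref{lem:case1}, we may assume that $\jb\lambda\ge v^2M^2$, that is, $\rho\le1/M$. Since $d\ge3$,
\begin{equation}\label{main term small}
\Big|\int f\Big|\le\rho^d\rho'\le M^{-d}\le L^{-4d/(d+1)}\le L^{-3}.
\end{equation}
It thus suffices to bound $\nu(f)$. Recall that $M^s\ge L^4$. If $A\ge L^2B$, then Lemma~\ref{lem:case2} gives
\[
|\nu(f)|\ll L^{-3}(WB)^{1/2}+\delta.
\]
If $A<L^2B$, then Lemma~\ref{lem:case3} and \eqref{main term small} give
\[
|\nu(f)|^2\ll L^{-6}+L^{-6}(\log L)^3\,WB.
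\]
In both cases, $|\nu(f)|\ll\delta(1+(WB)^{1/2})$. Now $\rho^2M\le\rho\le v$, and so
\[
WB=(v+\rho^2M)^d(w+\rho'^2M)\ll1+v^d\rho'^2M.
\]
This is the second bound in \eqref{def of Omega}.
\end{proof}

\section{Proof of main results}\label{Section_proof}

\subsection{Superpositions of Gaussians}

Fix $a\in\Sp^d$ and $v,w\in[T^{-1},1]$, and define
\begin{equation}\label{def of q}
q_1(y)=|y|^2,\qquad q_2(y)=\frac{y_a}{w},\qquad q_3(y)=\frac{y_a^2}{w^2}-\frac{|y_\perp|^2}{v^2},
\end{equation}
together with
\begin{equation}\label{def of G}
G(y)=\exp\Big(-\pi\frac{|y_\perp|^2}{v^2}-\pi\frac{y_a^2}{w^2}\Big)=e^{-2\pi q_2(y)^2+\pi q_3(y)}.
\end{equation}
For $|t_1|,|t_2|,|t_3|\le T$, the function $G\cdot e(t_1q_1+t_2q_2+t_3q_3)$ is an admissible Gaussian with
\begin{equation}\label{lambda of t}
\lambda=2(v^2t_1-t_3),\qquad\lambda'=2(w^2t_1+t_3),\qquad\beta=t_2.
\end{equation}
Let $m$ be the measure on $[-T,T]$ which is the sum of a unit mass at $0$ and of $dt/\jb t$. Its total mass is $O(\log L)$.

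\begin{lem}\label{lem:average}
With $\lambda$ and $\lambda'$ as in \eqref{lambda of t}, we have
\[
\iint\Omega(\lambda,\lambda')\,dm(t_3)\,dm(t_1)\ll(\log L)^2.
\]
\end{lem}

\begin{proof}
We show that the inner integral is $O(\log L)$ for every $t_1$. Note that $\lambda+\lambda'=2(v^2+w^2)t_1$, so that
\begin{equation}\label{lambda sum}
\big||\lambda|-|\lambda'|\big|\le4|t_1|.
\end{equation}

Consider first the $t_3$ with $\jb\lambda<v^2M^2$. If $|t_1|\le M^2$, then $\Omega\ll1$ by \eqref{lambda sum}. If $|t_1|>M^2$, then $\Omega\ll|t_1|^{1/2}/M$. In this case $t_3$ lies in an interval of length $v^2M^2$ centred at $v^2t_1$. On that interval $|t_3|\ge v^2|t_1|/2$, so its $m$-measure is at most $2M^2/|t_1|$. The contribution is $O(M/|t_1|^{1/2})=O(1)$.

Next consider the $t_3$ with $\jb\lambda\ge v^2M^2$. We may assume that $\Omega>2$ for at least one of them. For this one, $1\le\jb{\lambda'}<v^dM\le M$. Hence $v>M^{-1/3}$ and $\jb\lambda\ge M^{4/3}$. As $M$ is large, \eqref{lambda sum} forces $|t_1|\ge M$. For every real $c$, splitting the range according to whether $|t+c|\ge|c|/2$ shows that
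\[
\int\jb{t+c}^{-1/2}\,dm(t)\ll\jb c^{-1/2}\log L.
\]
With $c=w^2t_1$, the contribution is therefore
\[
\ll\big(1+wM^{1/2}\jb{w^2t_1}^{-1/2}\big)\log L\le\big(1+M^{1/2}|t_1|^{-1/2}\big)\log L\ll\log L.\qedhere
\]
\end{proof}

We say that a function $\psi$ on $\R$ is \emph{tame} if $\psi(x)=\int e(tx)\,d\vartheta(t)$ for a complex measure $\vartheta$ whose total variation measure is at most a constant times $m$. Constant functions of size $O(1)$ are tame. By Proposition~\ref{Prop_Gaussian}, Lemma~\ref{lem:average} and Fubini's theorem, any tame functions $\psi_1,\psi_2,\psi_3$ satisfy
\begin{equation}\label{tame bound}
\Big|\nu(F)-\int F\Big|\ll\delta(\log L)^3,\qquad\text{where } F=G\prod_{i=1}^3\psi_i(q_i).
\end{equation}

The following is a standard smoothing statement.

\begin{lem}\label{lem:smooth}
Let $I\subset[-1,1]$ be an interval, which may or may not contain its endpoints. Let $\phi=\phi_0\one_I$, where $\phi_0\in C^1([-1,1])$ and $\phi_0,\phi_0'\ll1$. Then there are tame functions $\phi^\flat$ and $\phi^\sharp$ such that
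\[
\phi^\flat\ll1,\qquad|\phi-\phi^\flat|\ll\phi^\sharp\quad\text{everywhere on }\R.
\]
Moreover, $\phi^\sharp-T^{-1}$ is nonnegative and has integral $O(T^{-1})$.
\end{lem}

\begin{proof}
Let $S(x)=(\sin(\pi x)/(\pi x))^2$, and let $J(x)$ be the multiple of $S(x/2)^2$ with integral one. Both functions have bounded Fourier transforms supported in $[-1,1]$. Let $\phi^\flat$ be the convolution of $\phi$ with $TJ(T\,\cdot)$. Then $\phi^\flat\ll1$, and $\phi^\flat$ is tame because $\wh\phi(t)\ll1/\jb t$.

Away from the endpoints $x_1,x_2$ of $I$, the function $\phi$ is the sum of a Lipschitz function and two step functions, all with bounded constants. Since $J(x)\ll\jb x^{-4}$, we obtain
\[
|\phi(x)-\phi^\flat(x)|\ll\frac1T+\sum_{j=1}^2\frac1{(1+T|x-x_j|)^2}.
\]
This holds trivially at the endpoints too. From $\sin^2+\cos^2=1$, we have $S(x)+S(x+\frac12)\gg(1+|x|)^{-2}$. We can therefore take
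\[
\phi^\sharp(x)=\frac1T+\sum_{j=1}^2\Big(S\big(T(x-x_j)\big)+S\big(T(x-x_j)+\tfrac12\big)\Big).
\]
The Fourier transform of the sum is supported in $[-T,T]$, where it is $O(1/T)=O(1/\jb t)$. Hence $\phi^\sharp$ is tame.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_cones}}

We begin with four kinds of sets $E$. In each case, for the stated widths $v,w$ and functions $\phi_i$, we have
\begin{equation}\label{factorisation}
\one_E=G\,\phi_1(q_1)\,\phi_2(q_2)\,\phi_3(q_3).
\end{equation}
\begin{itemize}
\item[(a)] $E=\mathbb B$. Take $v=w=1$, $\phi_1(x)=e^{\pi x}\one_{(0,1]}(x)$ and $\phi_2=\phi_3=1$.
\smallskip
\item[(b)] $E=K(a,0)$. Take the same data as in (a), except that $\phi_2=\one_{[0,1]}$.
\smallskip
\item[(c)] $E=K(a,0)\setminus K(a,\kappa)$ with $T^{-1}\le\kappa\le1$. Take $v=1$, $w=\kappa$ and
\[
\phi_1=\one_{(0,1]},\qquad\phi_2(x)=e^{2\pi x^2}\one_{[0,1]}(x),\qquad\phi_3(x)=e^{-\pi x}\one_{[-1,0)}(x).
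\]
\item[(d)] $E=K(a,\kappa)$ with $1\le\kappa\le T$. Take $v=1/\kappa$, $w=1$, the functions $\phi_1,\phi_2$ of (c), and $\phi_3(x)=e^{-\pi x}\one_{[0,1]}(x)$.
\end{itemize}
Indeed, in (c) and (d) we have $w/v=\kappa$, so the sign of $q_3$ tells on which side of the cone a point with $y_a\ge0$ lies. In these two cases, both $|y_\perp|/v$ and $y_a/w$ lie in $[0,1]$ on $E$, and the exponential factors cancel $G$ by \eqref{def of G}.

Apply Lemma~\ref{lem:smooth} to each $\phi_i$. When $\phi_i=1$, put $\phi_i^\flat=1$ and $\phi_i^\sharp=0$. With
\[
F^\flat=G\prod_{i=1}^3\phi_i^\flat(q_i),\qquad F_i^\sharp=G\,\phi_i^\sharp(q_i),
\]
it follows from \eqref{factorisation} that $|\one_E-F^\flat|\ll F_1^\sharp+F_2^\sharp+F_3^\sharp$.

We claim that $\int F_i^\sharp\ll1/T$. The measure $G(y)\,dy$ has mass $W\le1$, so it is enough to check that its image under each $q_i$ has bounded density. For $q_1$, this follows from $G(y)\le e^{-\pi|y|^2}$. For $q_2$ and $q_3$, use the coordinates $z=y_\perp/v\in\R^d$ and $x=y_a/w$. The measure becomes $We^{-\pi(|z|^2+x^2)}\,dz\,dx$, while $q_2=x$ and $q_3=x^2-|z|^2$. Both $x$ and $|z|^2$ have bounded densities, because $d\ge2$, and they are independent. This proves the claim.

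Applying \eqref{tame bound} to $F^\flat$ and to each $F_i^\sharp$, we conclude that
\begin{align*}
\big|\nu(E)-|E|\big|&\ll\Big|\nu(F^\flat)-\int F^\flat\Big|+\sum_{i=1}^3\Big(\nu(F_i^\sharp)+\int F_i^\sharp\Big)\\
&\ll\delta(\log L)^3+T^{-1}\ll L^{-3}(\log L)^5
\end{align*}
for all the sets in (a)--(d). This proves the proposition for $\mathbb B$, for $\kappa=0$ and for $T^{-1}\le\kappa\le T$. If $0<\kappa<T^{-1}$, then $K(a,T^{-1})\subset K(a,\kappa)\subset K(a,0)$, and the volumes of the two outer sets differ by $O(1/T)$. If $\kappa>T$, then $K(a,\kappa)\subset K(a,T)$, which has volume $O(1/T)$. The proposition follows in these cases as well. \qed

\subsection{Proof of Theorem~\ref{Thm_main} and Corollary~\ref{Cor_allN}}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
By Proposition~\ref{Prop_cones}, $\nu(\mathbb B)\asymp1$ for large $L$. Hence Lemma~\ref{lem:bias} gives
\[
N=M^s\,\#Y_L\,\#Y_{L^2}\,\nu(\mathbb B)\asymp L^4\cdot\frac{L^2}{\log L}\cdot\frac{L^4}{\log L}=\frac{L^{10}}{(\log L)^2}.
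\]
For $0\le h<1$ and $\kappa$ as in \eqref{def of cone}, the same proposition gives
\[
\frac{\#(X_L\cap C(a,h))}{N}=\frac{\nu(K(a,\kappa))}{\nu(\mathbb B)}=\sigma(C(a,h))+O\big(L^{-3}(\log L)^5\big).
\]
The estimate is uniform in $a$ and $h$. By monotone limits, it extends to $h=1$ and to the open caps $\{a\cdot x>h\}$ with $h\ge0$. By taking complements, it extends to $h<0$. Since $L^{-3}\ll N^{-3/10}$ and $\log L\ll\log N$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_allN}]
Fix $j_0$ such that Theorem~\ref{Thm_main} applies to $L=2^j$ for all $j\ge j_0$, and write $N_j=\#X_{2^j}\asymp2^{10j}j^{-2}$. We build $X$ greedily. As long as possible, add a copy of $X_{2^j}$, where $j\ge j_0$ is the largest index for which $N_j$ does not exceed the number of points still missing. Since $N_{j+1}\ll N_j$, each index is used $O(1)$ times. At the end, fewer than $N_{j_0}$ points are missing, and we place them at $(1,0,\dots,0)$. Adding the errors of the pieces, we obtain
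\[
N\,D(X)\ll1+\sum_{j\ge j_0,\ N_j\le N}N_j^{7/10}(\log N_j)^5\ll N^{7/10}(\log N)^5.\qedhere
\]
\end{proof}

\end{document}
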